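\documentclass[11pt]{llncs}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Lan}{\mathcal L}
\newcommand{\Pref}{\mathrm{Pref}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\Next}{\mathtt{next}}
\newcommand{\Ins}{\mathtt{insert}}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}

\begin{document}
\title{Building Wheeler Automata in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The states of a Wheeler automaton can be sorted by the strings that reach them, and the automaton can then be indexed like a text. How fast can a sorted automaton be built? Alanko et al.\ [SODA 2020] gave algorithms for three forms of this question. The best current bounds for all three exceed linear time by at least a logarithmic factor. We prove the following.
\begin{enumerate}
\item[(i)] A Wheeler NFA given \emph{without} its order can be turned into an equivalent sorted one in linear time, and determinized in time linear in the input plus the output.
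\item[(ii)] Wheeler $2$-NFAs can be recognized and sorted in linear time. The previous bound was quadratic.
\item[(iii)] From the minimum DFA of a Wheeler language, the minimum Wheeler DFA, of size $m$, can be built in $O(m)$ time if the alphabet size $\sigma$ is at most polylogarithmic in $m$. For arbitrary $\sigma$ we obtain $O(m\log\log\sigma)$ expected time. The previous bound was $O(m\log m)$.
\end{enumerate}
Results (i) and (ii) are optimal on all polynomially bounded integer alphabets, and (iii) is optimal on polylogarithmic ones.
\end{abstract}

\section{Introduction}

Wheeler graphs~\cite{GMS} carry the Burrows-Wheeler transform over from strings to labeled graphs. Once their nodes are sorted, they admit small and fast pattern matching indexes. The cost of indexing a regular language in this way is therefore mostly the cost of obtaining a sorted automaton for it.

Alanko, D'Agostino, Policriti and Prezza~\cite{ADPP} studied this cost for several kinds of input. They determinized a Wheeler NFA (WNFA) in time cubic in its number of states. They recognized and sorted Wheeler $2$-NFAs in quadratic time. Finally, they converted an acyclic DFA of size $n$ into the minimum equivalent Wheeler DFA (WDFA), of size $m$, in $O(n+m\log m)$ time.

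Each line has been continued. Sorting a WNFA exactly is NP-hard~\cite{GT}, but for indexing it is enough to sort a suitable quotient~\cite{WL}. Becker et al.~\cite{sort} do so in $O(|E|\log|V|)$ time. Bille et al.~\cite{BGPT} determinize a \emph{sorted} WNFA in linear time, and pay the extra $O(|E|\log|V|)$ when the order is missing. Hashimoto~\cite{Has} showed that recognizing Wheeler $d$-NFAs is NP-complete for all $d\ge3$; for $d=2$ we know of no improvement on the quadratic bound. The minimum WDFA can be computed in linear time when the input is already a WDFA~\cite{ACP}. For minimum DFAs that may have cycles, D'Agostino et al.~\cite{DMP} gave a first algorithm, and Becker, Cenzato, Prezza and Puttini~\cite{BCPP} recently reached $O(m\log m)$.

\subsection{Our Contributions}

\begin{enumerate}
\item We compute the sorted quotient of~\cite{WL,sort} in $O(|E|)$ time (Theorem~\ref{thm:sort}). Combined with~\cite{BGPT}, this gives optimal determinization with no assumption on the input order (Corollary~\ref{cor:det}).
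\item We recognize and sort Wheeler $2$-NFAs in $O(|E|)$ time (Theorem~\ref{thm:two}). By~\cite{Has}, recognition for each fixed $d$ is thus either linear or NP-complete.
\item We build the minimum WDFA from the minimum DFA in $O(m(1+\log\sigma/\log\log m))$ deterministic time, or in $O(m\log\log\sigma)$ expected time (Theorem~\ref{thm:min}). For every acyclic DFA over a polylogarithmic alphabet, the $O(n+m\log m)$ bound of~\cite{ADPP} becomes $O(n+m)$.
\end{enumerate}

Results \textbf{1} and \textbf{2} are in Section~\ref{sec:sort}. They start from a sorted spanning tree, which is how~\cite{ADPP} sorts DFAs. That paper points out the obstacle for NFAs: distinct states can receive the same string from the tree. We show that such ties can be resolved in one pass.

Result \textbf{3} is in Section~\ref{sec:min}. As in~\cite{ADPP,BCPP}, we grow a sorted structure and split states on conflicts. Our version accepts a factor two of redundant work, and in return needs only one kind of query on a list that only grows. We do not reach $O(m)$ on superpolylogarithmic alphabets. The main text gives statements and sketches; complete proofs are in the appendices.

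\subsection{Definitions}

We work in the word RAM, with words long enough to address the input and the output, and write $\log x$ for $\max(1,\log_2x)$. The alphabet is $\Sigma=\{1,\dots,\sigma\}$ and every letter labels some edge. Polynomially bounded integer alphabets reduce to this case by radix sort. The symbol $\prec$ denotes the order of letters and the co-lexicographic order of strings.

An NFA $\A=(V,E,F,s,\Sigma)$ has edges $E\subseteq V\times V\times\Sigma$, final states $F$ and a source $s$. Every state is reachable from $s$, and no edge enters $s$. The latter is not required of the input DFAs of Section~\ref{sec:min}. The \emph{size} is $|\A|=|E|\ge1$. When we discuss languages, automata are \emph{trim}: every state reaches a final state. In a \emph{$d$-NFA}, at most $d$ edges share both origin and label.

A \emph{Wheeler order} is a total order $<$ on $V$, with $s$ first, such that for all edges $(u,v,a)$ and $(u',v',a')$:
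\[
\text{(i)}\ \ a\prec a'\Rightarrow v<v',\qquad\qquad
\text{(ii)}\ \ a=a'\ \wedge\ u<u'\Rightarrow v\le v'.
\]
An automaton is \emph{Wheeler} if it has such an order, and a language is Wheeler if some WNFA accepts it. A WNFA is \emph{input-consistent}: all edges entering $v$ have the same label $\lambda(v)$. We put $\lambda(s)=\#\notin\Sigma$.

A partition $\pi$ of an input-consistent NFA is \emph{forward-stable} if any two states in one part have the same $\lambda$ and have predecessors in exactly the same parts. A coarsest such partition $\pi^*$ exists~\cite{sort}. In the quotient $\A/\pi$, a part is final if it contains a final state. By induction on $|\alpha|$, the set $I_\alpha$ of states reached by a string $\alpha$ in $\A$ is the union of the parts reached by $\alpha$ in $\A/\pi$. Hence the two automata are equivalent.

The \emph{determinization} $\A^d$ is the powerset automaton on the nonempty sets $I_\alpha$. If $\A$ is Wheeler, then $\A^d$ is a WDFA with fewer than $2|V|$ states~\cite{ADPP}. We use the following known results.

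\begin{fact}[{\cite[Thm.~2]{FLMM}}]\label{f:trie}
The nodes of a trie can be sorted in linear time by the co-lexicographic order of their root-to-node strings.
\end{fact}

\begin{fact}[{\cite[Thm.~1]{BGPT}}]\label{f:det}
Given a WNFA $\A$ and a Wheeler order of it, $\A^d$ can be built in $O(|\A|+|\A^d|)$ time.
\end{fact}

\begin{fact}[\cite{ADPP,ACP}]\label{f:known}
In linear time one can test whether a given order is a Wheeler order, sort a WDFA, and compute the minimum WDFA equivalent to a given WDFA. In a WDFA, if $u<v$ then every string reaching $u$ precedes every string reaching $v$.
\end{fact}

\section{Sorting Wheeler Finite Automata}\label{sec:sort}

A spanning tree constrains the Wheeler orders of an NFA, just as it does for a DFA.

\begin{lemma}\label{lem:tree}
Fix a spanning tree of $\A$ rooted in $s$, and let $\alpha_v$ label its path from $s$ to $v$. In every Wheeler order, $\alpha_u\prec\alpha_v$ implies $u<v$.
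\end{lemma}

Only states with equal strings remain to be compared. The next algorithm groups them into \emph{classes}, and then cuts each class into \emph{blocks}.

\medskip\noindent\textbf{Algorithm 1} (input: an input-consistent NFA $\A$).
\begin{enumerate}
\item Mark $s$ and create the class $\{s\}$, with string $\epsilon$. Process the classes in order of creation. For a class $P$ and each letter $a$, the unmarked $a$-successors of $P$, if there are any, form a new class $D$. Mark them, call $D$ a \emph{child} of $P$, and give it the string $\alpha_D=\alpha_Pa$.
\item Sort the classes by their strings.
\item Let $\{s\}$ be a block, and process the classes again in order of creation. If $P$ has blocks $B_1<\dots<B_k$, put
\[
\key_P(p)=\begin{cases}
0&\text{if the class of $p$ precedes $P$,}\\
i&\text{if $p\in B_i$,}\\
k+1&\text{if the class of $p$ follows $P$.}
\end{cases}
\]
The \emph{signature} of a state $v$ in a child of $P$ is the pair formed by the minimum and the maximum of $\key_P$ over all predecessors of $v$. Cut each child into blocks of equal signature, ordered lexicographically by signature.
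\item Return the blocks, ordered first by class and then as in Step 3.
\end{enumerate}

\begin{lemma}\label{lem:stable}
If $\A$ is Wheeler, the blocks form a forward-stable partition. Their order agrees with every Wheeler order of $\A$ and is a Wheeler order of the quotient.
\end{lemma}
\begin{proof}[Sketch]
By (ii), two states with the same signature have all their predecessors in one block. So no block ever needs to be cut again. \qed
\end{proof}

\begin{theorem}\label{thm:sort}
Let $\A$ be an input-consistent NFA. In $O(|\A|)$ time we can decide whether $\A/\pi^*$ is Wheeler and, if so, compute $\pi^*$ and a Wheeler order of $\A/\pi^*$. The answer is positive whenever $\A$ is Wheeler.
\end{theorem}

This is the problem solved in $O(|E|\log|V|)$ time in~\cite[Thm.~1]{sort}.

\begin{corollary}\label{cor:det}
Given a WNFA $\A$ without a Wheeler order, we can build and sort $\A^d$, as well as the minimum equivalent WDFA, in $O(|\A|+|\A^d|)$ time. On constant alphabets this is $O(|\A|)$.
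\end{corollary}
\begin{proof}
The automata $\A$ and $\A/\pi^*$ have isomorphic determinizations. Apply Theorem~\ref{thm:sort} and Facts~\ref{f:det} and~\ref{f:known}, and note that $|\A^d|<2\sigma|V|$. \qed
\end{proof}

On $2$-NFAs we can sort the automaton itself, without taking a quotient.

\begin{theorem}\label{thm:two}
Given a $2$-NFA $\A$, in $O(|\A|)$ time we can compute a Wheeler order of $\A$ or report that none exists.
\end{theorem}
\begin{proof}[Sketch]
The reduction of~\cite{ADPP} has a variable for every pair of states. We use one bit for every pair of edges with equal origin and label. These bits determine an order of all edges, and $\A$ is Wheeler exactly when some choice makes the edges entering each state consecutive. That condition is a system of $O(|\A|)$ equations of the form $x\oplus y=c$. \qed
\end{proof}

\section{DFAs to Smallest Equivalent WDFAs}\label{sec:min}

Let $\D$ be the minimum DFA of a Wheeler language $\Lan$, and let $\Pref(\Lan)$ be the set of prefixes of strings of $\Lan$. For $\alpha\in\Pref(\Lan)$, let $q(\alpha)$ be the state of $\D$ that $\alpha$ reaches. The \emph{color} of $\alpha$ is the pair formed by its last letter ($\#$ for $\epsilon$) and $q(\alpha)$.

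A \emph{segment} of a set $Y\subseteq\Pref(\Lan)$ is a maximal monochromatic interval of $(Y,\prec)$. A \emph{run} is a segment of $\Pref(\Lan)$ itself. By the Myhill-Nerode theorem of~\cite{ADPP}, the runs are the states of the minimum WDFA. We search for a set $Y$ that meets all of them.

\medskip\noindent\textbf{Algorithm 2} (input: $\D$).
\begin{enumerate}
\item Set $Y=\{\epsilon\}$ and push $\epsilon$ on a queue.
\item While the queue is not empty, pop a string $\alpha$. Unless this was done before, \emph{expand} $\alpha$: for each letter $a$ leaving $q(\alpha)$, do the following.
\begin{enumerate}
\item Insert $\alpha a$ in $Y$, and consider its (at most two) neighbors in $(Y,\prec)$.
\item If no neighbor has the color of $\alpha a$, push $\alpha a$.
\item If there are two neighbors, and they share a color different from that of $\alpha a$, push both.
\end{enumerate}
\item Return the automaton whose states are the segments of $Y$. For each segment choose an expanded string $\alpha$ in it. The segment is final if $q(\alpha)$ is final, and it has an $a$-edge to the segment of $\alpha a$ whenever $\alpha a\in Y$.
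\end{enumerate}

Step 2(c) handles a segment that has just been split. We do not find out which half already contains an expanded string. We push one string from each half, and charge both pushes to the new segment.

\begin{lemma}\label{lem:alg}
Let $m$ be the size of the minimum WDFA of $\Lan$. Algorithm 2 executes Step 2(a) at most $2m$ times and returns this WDFA, with its states in Wheeler order.
\end{lemma}

Strings are stored as list items and are never spelled out. The only nontrivial task is to locate $\alpha a$, for which we use a \emph{labeled list}. This is a list, initially empty, of items with labels in $\{0,\dots,\sigma\}$. It supports two operations:
\begin{itemize}
\item $\Ins$ adds an item before or after a given item, or at the end;
\item $\Next(x,a)$ returns the first item with label $a$ after item $x$, if one exists.
\end{itemize}

\begin{lemma}\label{lem:list}
Given $M\ge\sigma$, any online sequence of at most $M$ operations on a labeled list can be executed in $O(M(1+\log\sigma/\log\log M))$ deterministic time, and also in $O(M\log\log\sigma)$ expected time.
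\end{lemma}

\begin{theorem}\label{thm:min}
Given the minimum DFA of a Wheeler language, we can build and sort its minimum WDFA, of size $m$, in
\[
O\Big(m\Big(1+\frac{\log\sigma}{\log\log m}\Big)\Big)\ \text{deterministic time},
\qquad\text{or}\qquad
O(m\log\log\sigma)\ \text{expected time}.
\]
In particular, the time is $O(m)$ when $\sigma=\log^{O(1)}m$.
\end{theorem}

\begin{corollary}
If the input is an arbitrary acyclic DFA of size $n$, the bounds of Theorem~\ref{thm:min} hold with an additive $O(n)$. For an arbitrary DFA of a Wheeler language they hold with an additive $O(n\log n)$.
\end{corollary}
\begin{proof}
Minimize the input first, using~\cite{Rev} or~\cite{VL} respectively. \qed
\end{proof}

As in~\cite{BCPP}, the language is promised to be Wheeler. The promise always holds for acyclic inputs, and otherwise can be tested in quadratic time~\cite{test}.

\appendix

\section{Conclusions and Future Extensions}

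Sorting the forward-stable quotient of a WNFA, determinizing a WNFA, and recognizing Wheeler $2$-NFAs all take linear time. The same is true of building the minimum WDFA from the minimum DFA when the alphabet is polylogarithmic. The natural remaining goal is $O(n+m)$ time for every DFA of a Wheeler language and every integer alphabet. We are short of it in two places: the factor $\log\log\sigma$ on large alphabets, and the initial minimization of cyclic inputs. We have no lower bound for either.

\section{Proofs of Section~\ref{sec:sort}}

\begin{proof}[of Lemma~\ref{lem:tree}]
We use induction on $|\alpha_u|$. If $\alpha_u=\epsilon$, then $u=s$ is first. Otherwise both strings are nonempty. If their last letters differ, apply (i). If not, the tree parents $p$ of $u$ and $p'$ of $v$ satisfy $\alpha_p\prec\alpha_{p'}$. Then $p<p'$ by induction, and $u\le v$ by (ii). Finally $u\ne v$, because the strings differ. \qed
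\end{proof}

\begin{proof}[of Lemma~\ref{lem:stable}]
For each $v\ne s$ choose an edge entering $v$ from the parent of its class. These edges form a spanning tree in which $\alpha_v$ is the string of the class of $v$. Distinct classes have distinct strings. Fix a Wheeler order $<$. By Lemma~\ref{lem:tree}, it agrees with the order of the classes.

We show, in order of creation, that $<$ agrees with the order of the blocks inside each class. Let $D$ be a child of $P$. By the previous paragraph and the induction hypothesis, $\key_P$ is nondecreasing along $<$.

Take $u<v$ in $D$, with signatures $(l_u,h_u)$ and $(l_v,h_v)$. Let $p$ be a predecessor of $u$ and $p'$ a predecessor of $v$. Then $p\le p'$, since $p'<p$ would give $v\le u$ by (ii). Therefore
\begin{equation}\label{eq:sig}
l_u\le h_u\le l_v\le h_v .
\end{equation}
So the block of $u$ does not follow the block of $v$, which completes the induction.

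If $u$ and $v$ are in the same block, the four numbers in~\eqref{eq:sig} are equal. As $u$ has a predecessor in $P$, their common value is the index of a block of $P$. Thus all predecessors of a block with at least two states lie in a single block. Each of its states has a predecessor, and states of one class have the same label. Hence the partition is forward-stable.

The quotient inherits (i), because classes are sorted by their strings. For (ii), take edges $(u,v,a)$ and $(u',v',a)$ such that the block of $u$ precedes that of $u'$. Then $u<u'$, so $v\le v'$, and the block of $v$ does not follow that of $v'$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sort}]
We run Algorithm 1 and test whether its output is forward-stable and its order is a Wheeler order of the quotient.

\emph{Time.} Step 1 scans each edge once, grouping the edges that leave a class with one reusable array of $\sigma$ buckets. The classes form a trie, so Fact~\ref{f:trie} handles Step 2.

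In Step 3 each edge contributes to one signature. We treat all children of $P$ together, radix sorting their states by the triple (index of the child, minimum key, maximum key). This costs $O(|P|+\sum_D|D|)$, where $D$ ranges over the children, and hence $O(|V|)$ in total.

To test forward-stability, radix sort the triples (block of $u$, block of $v$, $v$) over all edges from $u$ to $v$. For each pair of blocks that occurs, check that every state of the second block appears. The order is tested by Fact~\ref{f:known}.

\emph{Correctness.} Let $\pi$ be any forward-stable partition. We claim that every class and every block is a union of parts of $\pi$, and that replacing each by its set of parts gives an execution of Algorithm 1 on $\A/\pi$.

This follows by induction along the execution. In Step 1, the $a$-successors of a union of parts form the union of the $a$-successors of those parts in $\A/\pi$. So marked sets and classes correspond, and Step 2 gives the same order. In Step 3, $\key_P$ is constant on parts. A state has a predecessor in a part exactly when its own part has that predecessor in $\A/\pi$. So a state and its part get the same signature.

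Taking $\pi=\pi^*$, the output is at least as coarse as $\pi^*$. If it passes the test, it therefore equals $\pi^*$, and $\A/\pi^*$ is Wheeler.

Conversely, suppose that $\A/\pi$ is Wheeler for some forward-stable $\pi$. By Lemma~\ref{lem:stable}, the corresponding execution on $\A/\pi$ passes the test. The output on $\A$ has the same ordered quotient. It is forward-stable, again because a state and its part have predecessors in the same parts. So it passes too. We apply this with $\pi=\pi^*$ and, when $\A$ is Wheeler, with the partition into singletons. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

We reject if $\A$ is not input-consistent. Otherwise we run Steps 1 and 2 of Algorithm 1, and take the spanning tree $T$ used in the proof of Lemma~\ref{lem:stable}. Let $t(v)$ be the tree edge entering $v$. For any edge $e=(u,v,a)$, let $P(e)$ be the tree path from $s$ to $u$ followed by $e$. Its label is $\gamma(e)=\alpha_ua$.

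A \emph{fork} is a pair of distinct edges with the same origin and label. Each edge is in at most one fork. An \emph{orientation} $x$ has one bit per fork, which says which of its two edges comes first.

If $e\ne f$ and $\gamma(e)=\gamma(f)$, then $P(e)$ and $P(f)$ first differ at the two edges of a fork. Define $e<_xf$ if $\gamma(e)\prec\gamma(f)$, or if $\gamma(e)=\gamma(f)$ and $P(e)$ takes the first edge of that fork. This is a total order, since ties are broken lexicographically on paths. Order the states by putting $s$ first and letting $u<_xv$ iff $t(u)<_xt(v)$.

For edges $e=(u,v,a)$ and $f=(u',v',a)$ with $u\ne u'$ we have
\begin{equation}\label{eq:star}
e<_xf\iff u<_xu'.
\end{equation}
Indeed, $\gamma(e)$ and $\gamma(f)$ compare as $\alpha_u$ and $\alpha_{u'}$ do. If these are equal, $P(e)$ and $P(f)$ first differ where the tree paths to $u$ and $u'$ do.

Call $x$ \emph{good} if the edges entering each state are consecutive in $<_x$.

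\begin{lemma}\label{lem:good}
If $x$ is good, then $<_x$ is a Wheeler order. If $\A$ is Wheeler, then some $x$ is good.
\end{lemma}
\begin{proof}
Let $x$ be good. Property (i) holds because $\alpha_v$ ends with $\lambda(v)$. For (ii), take $e=(u,v,a)$ and $f=(u',v',a)$ with $u<_xu'$ and $v\ne v'$. By~\eqref{eq:star}, $e<_xf$. The edges entering $v$ and those entering $v'$ form disjoint intervals, so $t(v)<_xt(v')$.

Now let $<$ be a Wheeler order. In every fork, let the edge with the smaller destination come first. We prove by induction on $|\gamma(e)|$ that if $e=(u,v,a)<_xf=(u',v',a')$, then $v\le v'$. This implies that $x$ is good.

If $a\ne a'$, then $a\prec a'$ and (i) applies. If $a=a'$ and $u=u'$, the claim is our choice of $x$. Otherwise $u<_xu'$ by~\eqref{eq:star}. So either $u=s$, or $t(u)<_xt(u')$ and the induction hypothesis applies. In both cases $u<u'$, and (ii) gives $v\le v'$. \qed
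\end{proof}

A \emph{flip tree} is an ordered tree in which every internal node $y$ has two children and carries a Boolean variable or the constant $0$, denoted $x(y)$. Several nodes may carry the same variable. An assignment swaps the children of every node with $x(y)=1$, and so determines an order of the leaves.

\begin{lemma}\label{lem:flip}
In $O(|\A|)$ time we can build a flip tree with leaf set $E$ whose leaf order under each orientation $x$ is $<_x$.
\end{lemma}
\begin{proof}
Extend $T$ with a new leaf for each non-tree edge, attached to the origin of that edge. Hang the two edges of every fork under a common auxiliary node, in the order given by the all-zero orientation. Every $e\in E$ now corresponds to a node whose root path is $P(e)$. Radix sort $E$ by label, then by the class of the origin, then by preorder number. This yields $<_0$.

Consider a maximal group of edges with equal $\gamma$. Their root paths diverge only at auxiliary nodes. So the tree they span, with unary nodes suppressed, is binary. Give each of its internal nodes the bit of the corresponding fork. The result is a flip tree that orders the group as $<_x$ does.

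This tree is the Cartesian tree of the depths of the lowest common ancestors of consecutive members. It can be built in time linear in the group, after linear preprocessing for lowest common ancestors~\cite{BF}. Finally, join the trees of the groups, in order, by nodes carrying the constant $0$. \qed
\end{proof}

Give each leaf the destination of its edge as its \emph{type}. Theorem~\ref{thm:two} follows from Lemmas~\ref{lem:good} and~\ref{lem:flip} and the next lemma, a consecutivity test in the spirit of PQ-trees~\cite{BL}.

\begin{lemma}
Given a flip tree with typed leaves, in linear time we can find an assignment that makes the leaves of each type consecutive, or report that there is none.
\end{lemma}
\begin{proof}
Call such an assignment good. Let $K(y)$ be the set of types that occur both inside and outside the subtree of $y$. Under a good assignment, each of them is the type of the first or the last leaf of $y$. So we may reject if some $|K(y)|>2$.

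We compute the sets bottom-up in constant time per node. With each type in $K(y)$ we keep its number of leaves below $y$, and we drop the type when this number reaches its total. We also record whether $y$ is \emph{pure}, that is, has leaves of one type only. A type of $K(y)$ occurs in a child or in the sibling $w$ of $y$ exactly when it belongs to $K(w)$.

Let $y$ be impure and $c\in K(y)$. In particular, $y$ is not the root. If only one child of $y$ contains $c$, call it $y_c$. If both do, let $y_c$ be the pure one, and reject if neither is pure. Let $z$ be the sibling of $y$. The \emph{inner} end of $y$ is the one adjacent to $z$, and the other end is \emph{outer}. We impose the constraint
\begin{quote}
$y_c$ lies at the inner end of $y$ if $c$ occurs in $z$, and at the outer end otherwise.
\end{quote}
This is an equation $x(y)\oplus x(\mathrm{parent}(y))=\text{const}$. There are at most two equations per node, and the system is solved in linear time by a traversal of the graph they define on the variables and the constant $0$.

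\emph{The constraints are necessary.} Under a good assignment, the $c$-leaves of $y$ form a proper prefix or suffix of its leaves. Hence $y_c$ exists and lies at that end. If $c$ occurs in $z$, that end is the inner one. If not, the interval of $c$-leaves leaves $y$ without entering $z$, so that end is the outer one.

\emph{The constraints are sufficient.} We show by induction on the height that, for impure $y$ and $c\in K(y)$, the $c$-leaves of $y$ are consecutive and reach the end where $y_c$ lies.

Let $w$ be a child of $y$ containing $c$. Then $c\in K(w)$. Either $w$ is pure, or the induction hypothesis and the constraint for $(w,c)$ apply. In both cases the $c$-leaves of $w$ are consecutive. They reach its inner end if its sibling contains $c$, and its outer end otherwise. If only $y_c$ contains $c$, this is the claim. If both children contain $c$, then $y_c$ is pure and the $c$-leaves of the other child are adjacent to it, and the claim follows again.

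Finally, let $c$ be a type with at least two leaves, and take the lowest common ancestor of all of them. Both its children $w$ have $c\in K(w)$. By the same argument, the $c$-leaves of each child are consecutive and reach its inner end. So all $c$-leaves are consecutive. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:min}}

\begin{proof}[of Lemma~\ref{lem:alg}]
The \emph{degree} of a color is the out-degree of its state in $\D$. Let $\mu$ be the sum, over all runs, of the degrees of their colors.

\emph{Lower bound.} Take any WDFA for $\Lan$. The strings reaching one of its states have the same color, and by Fact~\ref{f:known} they form an interval of $\Pref(\Lan)$. So they lie in one run, and the out-degree of the state is the degree of that run's color. Every run contains such a state. Thus the runs are finitely many, and the WDFA has at least one state per run and at least $\mu$ edges. In particular $\mu\le m$.

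\emph{Work.} Consider one insertion into $Y$.
\begin{itemize}
\item If a neighbor has the color of $\alpha a$, then $\alpha a$ joins the segment of that neighbor and no segment is split.
\item Otherwise $\alpha a$ forms a new segment, and it is pushed.
\item If, in addition, the two neighbors share a color, then their segment is split in two, and one string of each half is pushed.
\end{itemize}
It follows that every segment always contains a string that has been pushed. It also follows that the number of segments of a color $c$ never decreases, and that each increase by one causes at most two pushes of color $c$. Apart from the initial push, which creates the first segment, there are no other pushes.

Distinct segments lie in distinct runs, because the interval of $Y$ between them contains a change of color. So the number of expanded strings of color $c$ is at most twice the number of runs of color $c$. Hence Step 2(a) is executed at most $2\mu\le2m$ times. The algorithm therefore stops, and then every segment contains an expanded string.

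\emph{The edges do not depend on the choices in Step 3.} Let $\alpha\prec\beta$ be expanded strings in one segment, and let $a$ leave $q(\alpha)=q(\beta)$. Any string of $Y$ between $\alpha a$ and $\beta a$ has the form $\gamma a$, with $\gamma\in Y$ and $\alpha\preceq\gamma\preceq\beta$. Then $q(\gamma)=q(\alpha)$, so $\gamma a$ has the color of $\alpha a$. Thus $\alpha a$ and $\beta a$ lie in one segment.

\emph{The output.} All proper prefixes of a string of $Y$ are expanded. By the previous paragraph and induction on length, each string of $Y$ leads from the source $\{\epsilon\}$ to its own segment. So all states are reachable.

The map sending a segment to its state in $\D$ preserves the source, finality and the set of outgoing letters, and commutes with transitions. So the output is a DFA for $\Lan$.

Order the segments by $\prec$. The source is first and has no incoming edges. Property (i) holds because the strings of a segment share their last letter. Property (ii) holds because $\alpha\prec\beta$ implies $\alpha a\prec\beta a$. The output is thus a WDFA with at most one state per run and at most $\mu$ edges. By the lower bound, it is minimum. \qed
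\end{proof}

\begin{proof}[of Theorem~\ref{thm:min}]
We keep a labeled list with three kinds of items.
\begin{itemize}
\item Each string of $Y$ has a \emph{marker} with label $0$, which stores its color and whether it has been expanded. Markers appear in the order $\prec$.
\item Each letter $a$ has a \emph{sentinel} with label $0$. It follows the markers of the strings ending in $a$ and precedes those of the strings ending in larger letters.
\item Each string $\beta a\in Y$ has an item with label $a$ that points to the marker of $\beta a$. It lies between the marker of $\beta$ and the next marker or sentinel.
\end{itemize}
Markers and sentinels are also chained in a doubly linked list of their own.

To insert $\alpha a$, call $\Next$ on the marker of $\alpha$ with label $a$. An answer identifies the least $\beta\succ\alpha$ with $\beta a\in Y$. We insert the marker of $\alpha a$ immediately before that of $\beta a$ or, if there is no answer, immediately before the sentinel of $a$. We then insert an item with label $a$ immediately after the marker of $\alpha$. This preserves the layout.

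The tests in Steps 2(b) and 2(c) depend only on neighbors ending in $a$, and the linked list provides these in constant time. Step 3 is a scan.

Every state of $\D$ occurs in the color of some run, so $\sigma\le|\D|\le m$. By Lemma~\ref{lem:alg}, we perform $O(m)$ list operations and $O(m)$ other steps. Since $m$ is unknown, we apply Lemma~\ref{lem:list} with $M=|\D|,2|\D|,4|\D|,\dots$, restarting whenever $M$ operations are exceeded. The last value of $M$ is $\Theta(m)$, and the costs add up to a constant times the cost of the last round. \qed
\end{proof}

\section{Data Structure Details}

We prove Lemma~\ref{lem:list}. The ingredients are standard: incremental set splitting (cf.~\cite{IA}), tree nodes packed into machine words, and the decomposition of labels into digits used in wavelet trees~\cite{GGV}.

\paragraph{Step 1: chunks.}
Suppose that a list with $k$ possible labels is cut into consecutive \emph{chunks}, which gain items and are sometimes split in two. Let $R$ be the final number of chunks. We show how to find in constant time the next chunk containing a given label, with $O(kR\log R)$ total overhead. When a chunk is split, we assume that the labels present in each half are supplied.

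Fix a label $a$. Cut the sequence of chunks into \emph{groups}, ending a group after every chunk that contains $a$. Each chunk points to a record for its group, and the record stores the group's last chunk. To answer a query, move to the following chunk, jump to the last chunk of its group, and check that it contains $a$.

When a chunk first gains $a$, its group is cut after it. When a chunk is split, one chunk is added to a group and at most one cut follows. (If only the first half contains $a$, it replaces the old chunk, and the second half joins the next group or starts a new last group.)

To make a cut, scan from it in both directions in lockstep, and give the smaller part a new record. For parts of sizes $g\le g'$ this costs $O(g)$, and it lowers the potential $\sum_G|G|\log_2|G|$ by at least $g$. Adding a chunk raises the potential by $O(\log R)$. The total is $O(R\log R)$ per label.

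\paragraph{Step 2: few labels.}
Let $\kappa=\max(2,\lfloor(\log M)^{1/4}\rfloor)$, so that $\kappa^4=\Theta(\log M)$. We show that $t\le M$ operations on a list with $\kappa$ labels take $O(\kappa+t)$ time, given shared tables built in $O(M)$ time.

Each chunk is a tree of height five whose leaves are the items. A node that reaches $2\kappa$ children is split into two nodes with $\kappa$ children each. Splitting a root splits the chunk. There are at most $1+t/\kappa^j$ nodes at height $j$.

A node keeps its children in arbitrary slots of an array, and each child knows its parent and its slot. The node also keeps a \emph{descriptor}. This lists, for each child in list order, its slot and the set of labels below it. A descriptor has $O(\kappa^2)=O(\sqrt{\log M})$ bits. Tables with $2^{O(\sqrt{\log M})}$ entries therefore support the following in constant time:
\begin{itemize}
\item adding a child next to a given child, or at the end;
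\item changing the label set of a child;
\item finding the first child, overall or after a given child, whose set contains a given label.
\end{itemize}

An insertion updates five descriptors. A split costs $O(\kappa)$, which sums to $O(t)$ over all splits. A query $\Next(x,a)$ climbs from $x$ until it finds a later child containing $a$, using Step 1 if it passes the root. It then descends to the first leaf with label $a$.

Step 1 costs $O(\kappa)$ if $R=1$. Otherwise $R\le2t/\kappa^5$, and it costs $O(\kappa R\log M)=O(t)$.

\paragraph{Step 3: the deterministic bound.}
Write each label with $h=\lceil\log_\kappa(\sigma+1)\rceil$ digits in base $\kappa$. For each label prefix $z$ with fewer than $h$ digits, keep a list $Z_z$ as in Step 2. It holds, in order, a copy of each item whose label starts with $z$, labeled by the next digit. The copies of an item are linked.

Let $a$ have digits $a_1\cdots a_h$. To answer $\Next(x,a)$, find the first item after $x$ in $Z_\epsilon$ with digit $a_1$. Move to its copy in $Z_{a_1}$, find the first item at or after that copy with digit $a_2$, and continue in this way.

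To insert $x$ with label $a$, first insert it in $Z_\epsilon$. Then, for $j=1,\dots,h-1$, find the first item after $x$ in $Z_{a_1\cdots a_{j-1}}$ with digit $a_j$. Insert $x$ in $Z_{a_1\cdots a_j}$ before the copy of that item, or at the end if there is none.

Each operation makes $O(h)$ calls to Step 2, at most two in any list, and there are $O(\sigma/\kappa+h)$ lists. The total time is $O(Mh+\sigma+\kappa h)=O(M(1+\log\sigma/\log\log M))$.

\paragraph{Step 4: the randomized bound.}
If $\sigma<\log M$, Step 3 already gives $O(M)$. Otherwise we use the following result of Kopelowitz~\cite{Kop}, whose amortized form he attributes to Dietz~\cite{Die}. A list of at most $N$ items, with disjoint subsets, can be maintained under insertions into the list and into the subsets in $O(\log\log N)$ expected time each. The predecessor of any item in any subset is found in $O(\log\log N)$ time. By reversing the list we obtain successors.

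Put $b=\sigma\lceil\log M\rceil=O(\sigma^2)$. Store each chunk in this structure, with one subset per label and a dummy first item. Every item points to its chunk. When a chunk reaches $2b$ items, halve it and rebuild both halves. Each operation then costs $O(\log\log b)=O(\log\log\sigma)$ expected amortized time.

A query first searches its own chunk. If that fails, it uses Step 1 to find the next chunk containing the label, and searches from that chunk's dummy item. There are $R\le1+M/b$ chunks, so Step 1 costs $O(\sigma+M)=O(M)$ in total. This completes the proof of Lemma~\ref{lem:list}. \qed

\end{document}
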